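\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathtools}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Val}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ncL}{\mathcal{L}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\blam}{\overline{\lambda}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\HF}{H}
\DeclareMathOperator{\KTh}{K}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
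\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Iwasawa's Growth Formula]{On Iwasawa's Growth Formula for Noncommutative $\ell$-adic Lie Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a $\lambda$-invariant to every finitely generated module over the Iwasawa algebra of a uniform pro-$\ell$ group of dimension $d$. We prove that it determines, up to a factor depending only on $d$, the term of order $n\ell^{(d-1)n}$ in the growth of the coinvariants modulo $\ell^n$. As corollaries, we sharpen Harris' rank bound, read off the growth of Selmer groups and class groups in towers of function fields from the non-commutative $L$-function modulo $\ell$, and obtain a Riemann--Hurwitz formula for the new invariant.
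\end{abstract}

\maketitle

\section{Introduction}

\noindent In \cite{Iw}, Iwasawa proves that the exponent of $\ell$ in the class number of the $n$-th layer of a $\Int_\ell$-extension is $\mu\ell^n+\lambda n+\nu$ for large $n$. For $\Int_\ell^d$-extensions, Cuoco and Monsky \cite{CM} find $(\mu\ell^n+l_0n+O(1))\ell^{(d-1)n}$. In both cases the coefficients are determined by the characteristic power series. A main conjecture therefore expresses the growth in terms of an $L$-function.

For non-commutative $\ell$-adic Lie extensions, a main conjecture is formulated in \cite{CFKSV}, and Witte \cite{Wi} proves its analogue over function fields. The aim of this article is to supply the link between characteristic elements and growth in this setting.

Let $G$ be a uniform pro-$\ell$ group of dimension $d\geq 2$, put $G_n\coloneqq G^{\ell^n}$, and let $M$ be a finitely generated $\Int_\ell[[G]]$-module with rank $\rho$ and $\mu$-invariant $\mu$. Define $E_{n,k}(M)$ by
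\begin{equation}\label{eq:E}
\log_\ell\#\bigl(M_{G_n}/\ell^k\bigr)=(\rho k+\mu)\ell^{dn}+E_{n,k}(M)\,\ell^{(d-1)n}.
\end{equation}
Perbet \cite{Pe} shows that $E_{n,n}(M)=O(n)$. The modules occurring in \cite{Wi} have $\rho=\mu=0$, so that all of their growth lies in this error term.

We will define a concave sequence of numbers $\lambda_k(M)\geq0$ (Def.~\ref{defn:lambda}, Prop.~\ref{prop:concave}). They are averages of Hilbert--Samuel multiplicities modulo $\ell$, taken over the kernels of the characters of a deep open subgroup of $G$. They are additive on torsion modules. The limit
\[
\lambda(M)\coloneqq\lim_{k\to\infty}\lambda_k(M)/k
\]
agrees with $l_0$ if $G$ is abelian. Our main result (Thm.~\ref{thm:main}, Cor.~\ref{cor:main}) holds for every $G$ and $M$ as above. It says that $E_{n,k}(M)$ has the order of magnitude of $\lambda_k(M)$, up to a bounded term, uniformly for all large $k\leq n$. For $k\to\infty$ and $n\geq 2dk+O(1)$ it gives
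\[
\Bigl(\frac{\lambda(M)}{d-1}-o(1)\Bigr)k\leq E_{n,k}(M)\leq\bigl(\lambda(M)+o(1)\bigr)k,
\]
and for Perbet's quantity it gives
\[
\frac{\lambda(M)}{2d(d-1)}\leq\liminf_{n\to\infty}\frac{E_{n,n}(M)}{n}\leq\limsup_{n\to\infty}\frac{E_{n,n}(M)}{n}\leq\lambda(M).
\]
In particular, either $E_{n,n}(M)=o(n)$, or $E_{n,n}(M)$ has exact order $n$ for all large $n$. It also follows that
\[
\rk_{\Int_\ell}M_{G_n}\leq\rho\,\ell^{dn}+\bigl(\lambda(M)+o(1)\bigr)\ell^{(d-1)n},
\]
which refines the bound of Harris \cite{Ha}.

The same averages can be formed for an element of $\KTh_1(\Int_\ell[[G]]_S)$. With the main conjecture of \cite{Wi}, we will deduce that the non-commutative $L$-function modulo $\ell$ determines the order of growth of the $\ell^k$-Selmer groups of an abelian variety, and of the class groups modulo $\ell^k$, in admissible towers of function fields of characteristic $p\neq\ell$ (Thm.~\ref{thm:function fields}). We will also prove a congruence formula and a Riemann--Hurwitz formula for $\lambda$ (Prop.~\ref{prop:congruence}, Cor.~\ref{cor:Kida}). The latter shows that in every such tower, after a cyclic base change of degree $\ell$ with new ramification, the exponent of $\ell$ in the class number grows at least like $n\ell^{(d-1)n}$. Number fields are treated in Cor.~\ref{cor:number fields}.

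Our results fall short of an exact formula in two respects. For $d\geq 3$ we do not know whether the factor $d-1$ can be removed. Moreover, for the order of $M_{G_n}$ itself, without reduction modulo a power of $\ell$, we only obtain a lower bound.

The paper is organised in the following way. Section~\ref{sec:Preliminaries} studies multiplicities over $\FF_\ell[[G]]$ and shows that they can be computed from generic characters of deep subgroups. In Section~\ref{sec:lambda} we define the $\lambda$-invariant and prove the growth formula. The idea is to perturb the trivial character of $G_n$ by a generic multiple of $\ell^k$. This does not change the coinvariants modulo $\ell^k$, but both the length and the exponent of the perturbed coinvariants can be controlled in characteristic $\ell$. Section~\ref{sec:arithmetic} contains the arithmetic applications.

Our use of sums over characters of $\ell$-power order is modelled on \cite{CM}. Microlocalisation on deep open subgroups is used systematically by Ardakov and Wadsley \cite{AW}, and the two-sided estimate is analogous to the inequalities between colength and multiplicity in commutative algebra \cite{Le}. Growth formulas for groups of the form $\Int_\ell^r\rtimes\Int_\ell$ have been proved under additional hypotheses by Lei \cite{Lei} and by Liang and Lim \cite{LL}. If $G$ has a quotient $G/H\cong\Int_\ell$ and $M/M[\ell^\infty]$ is finitely generated over $\Int_\ell[[H]]$, then Lim \cite{Lim1,Lim2} and Hung and Lim \cite{HL} give upper bounds in terms of the $\Int_\ell[[H]]$-rank. That rank is the customary substitute for the $\lambda$-invariant, but it does not determine the growth (Rem.~\ref{rem:comparison}).

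\section{Preliminaries}\label{sec:Preliminaries}

\subsection{Uniform groups}

Throughout, $\ell$ is a prime and $G$ is a uniform pro-$\ell$ group of dimension $d\geq 2$. Modules over Iwasawa algebras are finitely generated left modules. For a finite abelian $\ell$-group $X$ we put $|X|\coloneqq\log_\ell\#X$. Constants implied by $O(\cdot)$ may depend on $G$ and on the modules under consideration, but not on $i$, $k$, $n$ or a varying subgroup.

We use the following facts from \cite[Ch.~4, 7, 9]{DDMS} and \cite{AB}. Let $U$ be a uniform open subgroup of $G$ with topological generators $g_1,\dots,g_d$. The $\ell^b$-th power map is a bijection from $U$ onto a uniform normal subgroup $U_b$ of index $\ell^{db}$. We have $[G_i,G_i]\subset G_{2i+1}$, and $[G_i,G_i]\subset G_{2i+2}$ if $\ell=2$. For $0\leq k\leq i$ the group $G_i/G_{i+k}$ is isomorphic to $(\Int/\ell^k)^d$, and the $\ell$-th power map induces an isomorphism onto $G_{i+1}/G_{i+k+1}$.

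For $0\leq k\leq i$, let $\UU(i,k)$ be the set of subgroups $U$ with $G_{i+k}\subset U\subset G_i$. By the commutator estimate these groups are powerful, and hence uniform. The map $U\mapsto U_b$ is a bijection $\UU(i,k)\to\UU(i+b,k)$. Furthermore,
\begin{equation}\label{eq:commutator}
[U,U]\subset G_{2i}\subset U_{i-k}\qquad\text{for }U\in\UU(i,k).
\end{equation}

The rings $\Lambda(U)\coloneqq\Int_\ell[[U]]$ and $\Omega(U)\coloneqq\FF_\ell[[U]]$ are noetherian local domains of global dimensions $d+1$ and $d$. Let $I_U$ be the maximal ideal of $\Omega(U)$ and $t_a\coloneqq g_a-1$. The monomials $t^\alpha=t_1^{\alpha_1}\cdots t_d^{\alpha_d}$ with $|\alpha|\coloneqq\sum\alpha_a\geq r$ form a topological basis of $I_U^r$, and $\gr\Omega(U)$ is the polynomial ring on the symbols $x_a$ of the $t_a$. So the $I_U$-adic filtration defines a valuation $v_U$ on the skew field of fractions $D(U)$ of $\Omega(U)$. Its valuation ring $\Val(U)$ is a possibly non-commutative discrete valuation ring, whose maximal ideal we denote by $\mm$.

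Let $q=\ell^b$. As $g_a^q-1=t_a^q$, a comparison of symbols shows that the $t^\alpha$ with $0\leq\alpha_a<q$ form a basis of $\Omega(U)$ over $\Omega(U_b)$ and that
\begin{equation}\label{eq:orthogonal}
v_U\Bigl(\sum_\alpha y_\alpha t^\alpha\Bigr)=\min_\alpha\bigl(q\,v_{U_b}(y_\alpha)+|\alpha|\bigr).
\end{equation}
Since $U_b$ is normal of finite index, every element of $D(U)$ has a left denominator in $\Omega(U_b)$. Hence, both statements remain true for $D(U)$ over $D(U_b)$.

\subsection{Multiplicities}

For a torsion $\Omega(U)$-module $N$, the \emph{multiplicity} $e_U(N)\in\Int_{\geq0}$ is defined by
\[
\dim_{\FF_\ell}N/I_U^rN=e_U(N)\frac{r^{d-1}}{(d-1)!}+O(r^{d-2})\qquad(r\to\infty).
\]
It is additive in short exact sequences. For $f\neq0$ we have $e_U(\Omega(U)/\Omega(U)f)=v_U(f)$.

\begin{lem}\label{lem:multiplicity}
Let $N$ be a torsion $\Omega(U)$-module.
\begin{enumerate}
\item $e_{U_b}(N)=\ell^{(d-1)b}e_U(N)$, and $e_U(N)\leq e_{U'}(N)$ for every uniform open subgroup $U'\subset U$.
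\item $e_U(N)=\sum_a(-1)^a\length\Tor_a^{\Omega(U)}(\Val(U),N)$.
\item If $N$ is the cokernel of a square matrix and $\ell^b\geq e_U(N)$, then $\Val(U_b)\otimes_{\Omega(U_b)}N$ is killed by $\mm^d$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $q=\ell^b$. By \eqref{eq:orthogonal} we have $I_U^{(r+d)q}\subset I_{U_b}^r\Omega(U)\subset I_U^{rq}$. Together with $I_{U'}\subset I_U$, this gives (1).

Both sides of (2) are additive, and they agree on the modules $\Omega(U)/\Omega(U)f$. These generate the Grothendieck group of torsion modules. Indeed, $\KTh_0(\Omega(U))\to\KTh_0(D(U))$ is bijective, so by the localisation sequence that group is a quotient of $\KTh_1(D(U))$, which is generated by the classes of the non-zero $f\in\Omega(U)$.

For (3), write $N=\Omega(U)^s/\Omega(U)^s\Phi$ and $e=e_U(N)$. The matrix $\Phi$ is invertible over $D(U)$, so the higher $\Tor$ groups in (2) vanish. Thus $\Val(U)^s/\Val(U)^s\Phi$ has length $e$, and the entries of $\Phi^{-1}$ have valuation at least $-e$. Now write right multiplication by $\Phi$ and by $\Phi^{-1}$ as matrices over $D(U_b)$, using the basis $t^\alpha$. The first matrix presents $N$ over $\Omega(U_b)$. By \eqref{eq:orthogonal}, every entry $y$ of the second satisfies
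\[
v_{U_b}(y)\geq-\frac{e+d(q-1)}{q}>-d-1.\qedhere
\]
\end{proof}

\subsection{Homological estimates}

For an $\Omega(G)$-module $N$ and an open subgroup $U$ put $h_a(U,N)\coloneqq\dim_{\FF_\ell}\HF_a(U,N)$. This is the rank of the $a$-th term in a minimal free resolution over $\Omega(U)$. In particular,
\begin{equation}\label{eq:Euler}
\sum_a(-1)^ah_a(G_n,N)=\ell^{dn}\rk_{\Omega(G)}N.
\end{equation}
By Shapiro's lemma, $h_a(U,N)\leq[G_i:U]\,h_a(G_i,N)$ for $U\subset G_i$. The next lemma transfers a familiar estimate for Frobenius powers (compare \cite{Se}) to $\Omega(G)$.

\begin{lem}\label{lem:homology}
For every $\Omega(G)$-module $N$ we have $h_a(G_n,N)=O(\ell^{(d-a)n})$.
\end{lem}
\begin{proof}
Put $q=\ell^n$, $P=\gr\Omega(G)$ and $P_q=P/(x_1^q,\dots,x_d^q)=\gr\FF_\ell[G/G_n]$. Let $F_\bullet$ be a finite graded free resolution of $\gr N$. Lifting it to a filtered free resolution of $N$ shows that $h_a(G_n,N)\leq\dim\Tor_a^P(P_q,\gr N)$.

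Let $L$ be any finitely generated graded $P$-module of dimension at most $\delta$. A fixed graded free resolution of $L$ shows that $\Tor_b^P(P_q,L)$ lies in degrees at most $dq+O(1)$. Computing the same group by the Koszul complex of $x_1^q,\dots,x_d^q$ on $L$, we conclude that its dimension is $O(q^\delta)$.

Since $P_q$ is self-injective, $\Tor_a^P(P_q,\gr N)$ has the same dimension as $\HF^a(P_q\otimes_P\Hom_P(F_\bullet,P))$. This group has a filtration by subquotients of
\[
\Tor^P_{j-a}\bigl(P_q,\Ext^j_P(\gr N,P)\bigr),\qquad a\leq j\leq d,
\]
and $\Ext^j_P(\gr N,P)$ has dimension at most $d-j\leq d-a$.
\end{proof}

\begin{prop}\label{prop:generic length}
Let $N$ be a torsion $\Omega(G)$-module. There is an $i_0\geq0$ such that for all $k\geq0$, $i\geq(2d-1)k+i_0$ and $U\in\UU(i,k)$, the module $\Val(U)\otimes_{\Omega(U)}N$ is killed by $\mm^d$ and has length
\[
e_U(N)+O\bigl([G_i:U]\,\ell^{(d-2)i}\bigr).
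\]
\end{prop}
\begin{proof}
Starting from $N_0=N$, choose exact sequences $0\to N_{a+1}\to N_a'\to N_a\to0$ for $0\leq a\leq d$, where $N_a'$ is a finite sum of modules $\Omega(G)/\Omega(G)f$ with $f\neq0$. Over every uniform open subgroup, $N_a'$ is torsion and is the cokernel of a square matrix.

Write $U=U'_{i-k}$ with $U'\in\UU(k,k)$. If $i_0$ is large enough, Lem.~\ref{lem:multiplicity}.(1) gives
\[
e_{U'}(N_a')\leq e_{G_{2k}}(N_a')=\ell^{2(d-1)k}e_G(N_a')\leq\ell^{i-k}.
\]
By Lem.~\ref{lem:multiplicity}.(3), $\mm^d$ kills $\Val(U)\otimes N_a'$ and hence its quotient $\Val(U)\otimes N_a$. By dimension shifting, $\Tor_a(\Val(U),N)$ embeds into $\Val(U)\otimes N_a$, so it is killed by $\mm^d$ as well.

Tensor a minimal free resolution of $N$ over $\Omega(U)$ with $\Val(U)$. The resulting complex becomes exact over $D(U)$, so its cycles in degree $a$ form a free module of rank at most $h_{a+1}(U,N)$. For $a\geq1$ we obtain from Lem.~\ref{lem:homology}
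\[
\length\Tor_a(\Val(U),N)\leq d\,h_{a+1}(U,N)=O\bigl([G_i:U]\,\ell^{(d-2)i}\bigr).
\]
It remains to apply Lem.~\ref{lem:multiplicity}.(2).
\end{proof}

\subsection{Generic characters}

Let $R_0$ be a discrete valuation ring with uniformiser $\varpi$ and residue field $\mathfrak{k}$ such that $\ell\in\varpi^{d+1}R_0$. Consider a continuous character $z\colon U\to(R_0/\varpi^{d+1})^\times$ with $z(g_a)=1+\varpi y_a$. We call $z$ \emph{generic} if no non-zero homogeneous polynomial over $\FF_\ell$ vanishes at $(\bar y_1,\dots,\bar y_d)\in\mathfrak{k}^d$.

\begin{lem}\label{lem:specialisation}
Assume that $z$ is generic and that $[U,U]\subset U_b$ with $\ell^b\geq d+3$. Then $z\colon\Omega(U)\to R_0/\varpi^{d+1}$ extends to a ring homomorphism $\Val(U)\to R_0/\varpi^{d+1}$ which sends a generator of $\mm$ to a generator of $(\varpi)$.
\end{lem}
\begin{proof}
Identify $R_0/\varpi^{d+1}$ with $\mathfrak{k}[[\varpi]]/\varpi^{d+1}$ by Cohen's theorem, and lift the $y_a$ to $\mathfrak{k}[[\varpi]]$. Let $\phi\colon\Omega(U)\to\mathfrak{k}[[\varpi]]$ be the continuous $\FF_\ell$-linear map with $\phi(t^\alpha)=\varpi^{|\alpha|}y^\alpha$. It lifts $z$. By genericity, $\phi(f)$ has valuation $v_U(f)$ for every $f$.

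The hypothesis on commutators gives $t_at_{a'}-t_{a'}t_a\in I_U^{d+3}$. Hence $t^\alpha t^\beta\equiv t^{\alpha+\beta}$ modulo $I_U^{|\alpha|+|\beta|+d+1}$, and therefore
\[
\phi(ff')\equiv\phi(f)\phi(f')\mod\varpi^{v_U(f)+v_U(f')+d+1}.
\]
So $\phi$ induces a homomorphism from the monoid $\Omega(U)-\{0\}$ to the group $\mathfrak{k}((\varpi))^\times/(1+\varpi^{d+1}\mathfrak{k}[[\varpi]])$. It extends to the group of fractions $D(U)^\times$. Consequently,
\[
\Val(U)\to\mathfrak{k}[[\varpi]]/\varpi^{d+1},\qquad s^{-1}f\mapsto\phi(f)/\phi(s),
\]
is well defined and multiplicative. It is additive because any two elements have a common left denominator. Finally, $t_1$ is sent to $\varpi y_1$, and $\bar y_1\neq0$.
\end{proof}

\section{The $\lambda$-invariant}\label{sec:lambda}

\subsection{Definition and first properties}

For a $\Lambda(G)$-module $M$ we write $M^\flat$ for the quotient of its $\Lambda(G)$-torsion submodule by $M[\ell^\infty]$. Reducing a finite free resolution modulo $\ell$ shows that $M^\flat/\ell$ is a torsion $\Omega(G)$-module. The invariants in \eqref{eq:E} are
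\[
\rho=\rk_{\Lambda(G)}M,\qquad\mu=\sum_{a\geq0}\rk_{\Omega(G)}\ell^aM[\ell^\infty]/\ell^{a+1}M[\ell^\infty].
\]

\begin{defn}\label{defn:lambda}
Let $k\geq0$. For a torsion $\Omega(G)$-module $N$ we choose $i\geq k$ and set
\[
\blam_k(N)\coloneqq\frac{\ell}{\ell-1}\,\ell^{-(d-1)(i+k)}\sum_\chi\frac{e_{\ker\chi}(N)}{\ord\chi},
\]
where $\chi$ runs through the characters of $G_i$ that are trivial on $G_{i+k}$. For a $\Lambda(G)$-module $M$ we set $\lambda_k(M)\coloneqq\blam_k(M^\flat/\ell)$.
\end{defn}

By Lem.~\ref{lem:multiplicity}.(1), $\blam_k(N)$ does not depend on $i$. It is additive in $N$.

\begin{lem}\label{lem:additive}
The invariant $\lambda_k$ is additive on torsion $\Lambda(G)$-modules and vanishes on pseudo-null modules. If $\rho=\mu=0$, then
\begin{equation}\label{eq:mod ell}
\lambda_k(M)=\blam_k(M/\ell)-\blam_k(M[\ell]).
\end{equation}
\end{lem}
\begin{proof}
The modules with $\rho=\mu=0$ form a Serre subcategory. On it, the right-hand side of \eqref{eq:mod ell} is additive by the snake lemma, and it vanishes on modules killed by $\ell$. This proves \eqref{eq:mod ell}.

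Let $0\to M'\to M\to M''\to0$ be an exact sequence of torsion modules. For large $a$ we have $\ell^aM\cong M^\flat$, and likewise for $M'$ and $M''$. The sequence
\[
0\to M'\cap\ell^aM\to\ell^aM\to\ell^aM''\to0
\]
lies in the above subcategory, and $(M'\cap\ell^aM)/\ell^aM'$ is killed by $\ell^a$. So additivity follows from \eqref{eq:mod ell}. If $M$ is pseudo-null, then $M^\flat/\ell$ has dimension at most $d-2$ and all its multiplicities vanish.
\end{proof}

\begin{exmpl}\label{exmpl:induced}
Let $g\in G_a-G_{a+1}$ and $N=\Omega(G)/\Omega(G)(g-1)$. Then
\[
\blam_k(N)=\ell^a\Bigl(k+\frac{\ell}{\ell-1}\Bigr).
\]
Since $g-1=(g_0-1)^{\ell^a}$ with $g_0\notin G_1$, it suffices to treat $a=0$. Over $G_i$, the module $N$ is a sum of $\ell^{(d-1)i}$ modules $\Omega(G_i)/\Omega(G_i)(h-1)$ with $h\in G_i-G_{i+1}$. Over $U=\ker\chi$, such a summand splits into $\ord\chi/\ord\chi(h)$ modules $\Omega(U)/\Omega(U)(h'-1)$. Here $h'\notin U_1$, by the uniqueness of $\ell$-th roots, so each of these has multiplicity $1$. The claim now follows from
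\[
\sum_\chi\frac{1}{\ord\chi(h)}=\ell^{(d-1)k}\Bigl(1+k\,\frac{\ell-1}{\ell}\Bigr).
\]
\end{exmpl}

\subsection{A generic twist of the regular representation}\label{ss:twist}

In this subsection we assume $M=M^\flat$ and put $N=M/\ell$. Fix $c\geq1$ with $\ell^{c-1}(\ell-1)\geq d+1$; implied constants may depend on $c$. With $i_0$ as in Prop.~\ref{prop:generic length}, put $i_1=i_0+c+d+3$. We consider integers
\begin{equation}\label{eq:range}
k\geq0,\qquad m=k+c,\qquad i\geq(2d-1)k+i_1,\qquad n=i+m.
\end{equation}

Let $\Gamma=\Int_\ell^d$, written multiplicatively, with basis $\gamma_1,\dots,\gamma_d$, and put $\Gamma_b=\Gamma^{\ell^b}$. Fix an isomorphism $\Gamma/\Gamma_i\cong G_i/G_{2i}$. Choose a minimal presentation $\Lambda(G_i)^{s'}\to\Lambda(G_i)^s\to M\to0$. As $M$ has no $\ell$-torsion, $s=h_0(G_i,N)$ and $s'=h_1(G_i,N)$. By \eqref{eq:Euler} and Lem.~\ref{lem:homology},
\begin{equation}\label{eq:excess}
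r\coloneqq s'-s=O(\ell^{(d-2)i}).
\end{equation}
Reduce the presentation matrix to $\Int_\ell[G_i/G_{2i}]$ and lift it to a matrix $\Phi$ over $\Lambda(\Gamma)$. Its cokernel $\tM$ is a $\Lambda(\Gamma)$-module with $\tM_{\Gamma_i}=M_{G_{2i}}$. In particular, $\tM_{\Gamma_m}=M_{G_n}$.

Let $R$ be the completion of the localisation of $\Int_\ell[\zeta_{\ell^m}][u_1,\dots,u_d]$ at the prime ideal $(\zeta_{\ell^m}-1)$, where the $u_a$ are indeterminates. Let $\nu$ be its valuation, normalised by $\nu(\ell)=1$. For an $R$-module $X$ of finite length we write $|X|$ for its length, normalised by $|R/y|=\nu(y)$. Define $R_0\subset R$ in the same way with $\zeta_{\ell^c}$ in place of $\zeta_{\ell^m}$. It has the uniformiser $\varpi=\zeta_{\ell^c}-1$, and
\[
\nu(\varpi)=\frac{1}{\ell^{c-1}(\ell-1)}\leq\frac1{d+1}.
\]
Let $w\colon\Gamma\to R_0^\times$ be the character with $w(\gamma_a)=1+\varpi u_a$.

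By a \emph{lattice} we mean a free $R$-module $B$ of finite rank with a continuous linear action of $\Gamma$. We put
\[
\tM(B)\coloneqq B\otimes_{\Lambda(\Gamma)}\tM=\operatorname{coker}\bigl(\Phi\colon B^{s'}\to B^s\bigr).
\]
The lattice of interest is $B_0\coloneqq R[\Gamma/\Gamma_m]$, on which $\gamma\in\Gamma$ acts as multiplication by $w(\gamma)\gamma$. It is induced from the restriction of $w$ to $\Gamma_m$, so
\begin{equation}\label{eq:induced}
\tM(B_0)=R(w)\otimes_{\Lambda(\Gamma_m)}\tM.
\end{equation}

\begin{lem}\label{lem:radius}
We have $w(\gamma_a^{\ell^m})=1+\pi u_a'$, where $\pi\in\Int_\ell[\zeta_{\ell^m}]$ has valuation $k+\ell/(\ell-1)$ and the residues of $u_1',\dots,u_d'$ are algebraically independent over $\FF_\ell$. In particular,
\[
\tM(B_0)/\ell^k\cong R\otimes_{\Int_\ell}M_{G_n}/\ell^k.
\]
\end{lem}
\begin{proof}
Up to terms of higher valuation, $(1+y)^\ell-1$ equals $y^\ell$, $y^\ell+\ell y$ or $\ell y$, according as $\nu(y)$ is less than, equal to or greater than $1/(\ell-1)$. Start from $y=\varpi u_a$ and raise $1+y$ repeatedly to the $\ell$-th power. The first case occurs $c-1$ times, the second once, and the third $k$ times. At each stage the leading coefficient is a non-constant polynomial in $u_a$. The last assertion follows from \eqref{eq:induced}.
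\end{proof}

We now decompose $B_0$ up to isogeny. To a character $\zeta\colon\Gamma/\Gamma_m\to R^\times$ attach
\[
\chi=\zeta^{\ell^c},\qquad\Delta=\ker\chi,\qquad\ell^j=\ord\chi=[\Gamma:\Delta],\qquad\xi=\zeta|_\Delta.
\]
We may regard $\chi$ as a character of $G_i/G_{i+k}$ and denote its kernel in $G_i$ by $U$. Every character of $G_i/G_{i+k}$ arises from exactly $\ell^{dc}$ characters $\zeta$. The extensions of $\xi$ to $\Gamma$ are the $\ell^j$ characters $\zeta\chi^a$. All of them give the same pair $(\Delta,\xi)$, because $(\zeta\chi^a)^{\ell^c}=\chi^{1+a\ell^c}$. Hence the elements
\[
\epsilon_{\Delta,\xi}=\ell^{j-dm}\sum_{\delta\in\Delta/\Gamma_m}\xi(\delta)^{-1}\delta,
\]
one for each pair that occurs, are orthogonal idempotents with sum $1$. The lattices $B_{\Delta,\xi}\coloneqq\epsilon_{\Delta,\xi}B_0$ have rank $\ell^j$ and satisfy
\begin{equation}\label{eq:sandwich}
B_0\subset\bigoplus_{(\Delta,\xi)}B_{\Delta,\xi},\qquad\ell^{dm-j}B_{\Delta,\xi}\subset B_0.
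\end{equation}

\begin{lem}\label{lem:components}
The module $\tM(B_{\Delta,\xi})$ is killed by $\ell$. For $0\leq k'\leq k$ we have
\[
\sum_{(\Delta,\xi),\ j\leq k'}|\tM(B_{\Delta,\xi})|=\Bigl(\ell^{-(d-1)(k-k')}\lambda_{k'}(M)+O(\ell^{m-i})\Bigr)\ell^{(d-1)n}.
\]
\end{lem}
\begin{proof}
The lattice $B_{\Delta,\xi}$ is induced from the character $z=\xi\cdot w|_\Delta$ of $\Delta$. As $\xi^{\ell^c}=1$, the values of $z$ lie in $1+\varpi R_0$. So
\[
\tM(B_{\Delta,\xi})=R\otimes_{R_0}X,\qquad X\coloneqq R_0(z)\otimes_{\Lambda(\Delta)}\tM.
\]
Modulo $\varpi^{d+1}$ we are in characteristic $\ell$, and the order of $z$ divides $\ell^c$. Since $\Delta^{\ell^c}\supset\Gamma_m\supset\Gamma_i$, the reduction of $z$ is a character of $\Delta/\Gamma_i=U/G_{2i}$, and
\begin{equation}\label{eq:reduction}
X/\varpi^{d+1}=(R_0/\varpi^{d+1})(z)\otimes_{\Omega(U)}N.
\end{equation}

We claim that this character of $U$ is generic. Choose a basis $\delta_1,\dots,\delta_d$ of $\Gamma$ such that $\delta_1^{\ell^j},\delta_2,\dots,\delta_d$ is a basis of $\Delta$. Since $G_{2i}\subset U_1$, any lifts of the latter elements generate $U$. Write $w(\delta_a)=1+\varpi y_a$. The residues of the $y_a$ arise from those of the $u_a$ by an invertible $\FF_\ell$-linear substitution, so they are algebraically independent. Multiplication by $\xi$ only adds elements of $\FF_\ell$ to them. This proves the claim if $j=0$. If $j>0$, then $w(\delta_1^{\ell^j})\equiv1$ modulo $\varpi^2$, while $\xi(\delta_1^{\ell^j})$ is a primitive $\ell^c$-th root of unity. The vector attached to $z$ thus has its first entry in $\FF_\ell^\times$ and its other entries algebraically independent. The claim follows again.

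By Prop.~\ref{prop:generic length}, $\Val(U)\otimes N$ is a sum of modules $\Val(U)/\mm^{a}$ with $a\leq d$. By \eqref{eq:commutator}, \eqref{eq:reduction} and Lem.~\ref{lem:specialisation}, $X/\varpi^{d+1}$ is the sum of the corresponding modules $R_0/\varpi^a$. Nakayama's lemma gives $\varpi^dX=0$. We conclude that $\ell$ kills $\tM(B_{\Delta,\xi})$ and that
\[
|\tM(B_{\Delta,\xi})|=\nu(\varpi)\,e_U(N)+O(\ell^j\ell^{(d-2)i}).
\]

Each pair $(\Delta,\xi)$ accounts for $\ell^j$ characters $\zeta$. The error terms therefore add up to $O(\ell^{dm+(d-2)i})=O(\ell^{m-i}\ell^{(d-1)n})$. The main terms add up to
\[
\nu(\varpi)\,\ell^{dc}\sum_{\ord\chi\leq\ell^{k'}}\frac{e_{\ker\chi}(N)}{\ord\chi}=\ell^{(d-1)(c+i+k')}\lambda_{k'}(M).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:isogeny}
Let $B\subset B'$ be lattices of rank $b$ with $\ell^\tau B'\subset B$, and assume that $\ell$ kills $\tM(B')$. Then $\ell^{\tau+1}$ kills $\tM(B)$, and the lengths $|\tM(B)|$ and $|\tM(B')|$ differ by at most $\tau rb$.
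\end{lem}
\begin{proof}
Multiplication by $\ell^\tau$ on $\tM(B)$ factors through $\tM(B')$, which gives the first assertion. Let $Z\subset Z'$ be the kernels of $\Phi$ on $B^{s'}$ and $(B')^{s'}$. Then $Z'$ is free of rank $rb$ and $\ell^\tau Z'\subset Z$. The snake lemma gives
\[
|\tM(B)|-|\tM(B')|=r\,|B'/B|-|Z'/Z|.
\]
Both terms on the right lie between $0$ and $\tau rb$.
\end{proof}

We will only apply this lemma with $\tau\leq dm$ and $b\leq\ell^{dm}$. By \eqref{eq:excess}, the difference is then $O(m\ell^{m-i})\ell^{(d-1)n}$. Note that $m\ell^{m-i}$ is bounded in the range \eqref{eq:range}. With \eqref{eq:sandwich} and Lem.~\ref{lem:components} we obtain
\begin{equation}\label{eq:exact}
|\tM(B_0)|=\bigl(\lambda_k(M)+O(m\ell^{m-i})\bigr)\ell^{(d-1)n}.
\end{equation}

\begin{prop}\label{prop:concave}
For every $\Lambda(G)$-module $M$, the sequence $\lambda_k(M)$ is non-negative, non-decreasing and concave. In particular, $\lambda_k(M)/k$ decreases to a limit $\lambda(M)\geq0$.
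\end{prop}
\begin{proof}
We may assume $M=M^\flat$. Identify $\Lambda(\Gamma_m)$ with the power series ring over $\Int_\ell$ in the variables $Y_a=\gamma_a^{\ell^m}-1$. By \eqref{eq:induced}, $|\tM(B_0)|$ is the minimum of $\nu(w(f))$, where $f=\sum f_\alpha Y^\alpha$ runs through the Fitting ideal of $\tM$ over this ring. By Lem.~\ref{lem:radius} this minimum is
\[
\psi\Bigl(k+\frac{\ell}{\ell-1}\Bigr),\qquad\text{where}\quad\psi(\kappa)\coloneqq\min_{f,\alpha}\bigl(\nu(f_\alpha)+\kappa|\alpha|\bigr).
\]
The function $\psi$ is non-decreasing and concave. It depends on $\tM$ and $m$, but not on the decomposition $m=k+c$. Fix $k\geq1$ and a sufficiently large $c$, and apply \eqref{eq:exact} to the pairs $(k-1,c+1)$, $(k,c)$ and $(k+1,c-1)$, with the same $i$ and $\tM$. Dividing by $\ell^{(d-1)n}$ and letting $i$ tend to infinity proves the claim.
\end{proof}

We call $\lambda(M)$ the \emph{$\lambda$-invariant} of $M$.

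\subsection{The growth formula}

Let $M$ now be an arbitrary $\Lambda(G)$-module and let $E_{n,k}(M)$ be as in \eqref{eq:E}. Fix $k_0\geq2$ with $\ell^{k_0}M[\ell^\infty]=0$.

\begin{lem}\label{lem:devissage}
For $k_0\leq k\leq n$ we have $E_{n,k}(M)=E_{n,k}(M^\flat)+O(1)$.
\end{lem}
\begin{proof}
We abbreviate $\HF_a(G_n,\cdot)$ to $\HF_a(\cdot)$ and use Lem.~\ref{lem:homology} throughout. Note that $k\ell^{(d-2)n}=O(\ell^{(d-1)n})$.

Let $M_t$ be the torsion submodule of $M$ and $F=M/M_t$. Embed $F$ into $\Lambda(G)^\rho$, with cokernel $Z$. The exact sequence
\[
0\to Z[\ell^k]\to F/\ell^k\to(\Lambda(G)/\ell^k)^\rho\to Z/\ell^k\to0
\]
gives $|\HF_1(F/\ell^k)|\leq|\HF_1(Z[\ell^k])|+|\HF_2(Z/\ell^k)|$. Since $Z$ is noetherian, only finitely many isomorphism classes occur among the modules $Z[\ell^k]$ and $\ell^aZ/\ell^{a+1}Z$. The right-hand side is therefore $O(\ell^{(d-1)n})$. For $a\geq2$ we have $|\HF_a(F/\ell^k)|\leq k\,h_a(G_n,F/\ell)=O(\ell^{(d-1)n})$. So \eqref{eq:Euler} gives $|\HF_0(F/\ell^k)|=\rho k\ell^{dn}+O(\ell^{(d-1)n})$. From the exact sequence $0\to M_t/\ell^k\to M/\ell^k\to F/\ell^k\to0$ we conclude that $E_{n,k}(M)=E_{n,k}(M_t)+O(1)$.

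Next, consider
\[
0\to M[\ell^\infty]\to M_t/\ell^k\to M^\flat/\ell^k\to0.
\]
By \eqref{eq:Euler} we have $|\HF_0(M[\ell^\infty])|=\mu\ell^{dn}+O(\ell^{(d-1)n})$. A minimal free resolution of $M^\flat$ over $\Lambda(G_n)$ shows that $\HF_1(M^\flat/\ell^k)$ is generated by at most $h_1(G_n,M^\flat/\ell)=O(\ell^{(d-1)n})$ elements. Its image in $\HF_0(M[\ell^\infty])$ is killed by $\ell^{k_0}$, and hence has length $O(\ell^{(d-1)n})$. This completes the proof.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a uniform pro-$\ell$ group of dimension $d\geq2$ and let $M$ be a finitely generated $\Lambda(G)$-module. There are constants $n_0$ and $C$ such that for all $k\geq k_0$ and $n\geq2dk+n_0$,
\[
\frac{k}{(d-1)k+C\log k}\,\lambda_k(M)-C\;\leq\;E_{n,k}(M)\;\leq\;\lambda_k(M)+C.
\]
\end{thm}
\begin{proof}
By Lem.~\ref{lem:devissage} we may assume $M=M^\flat$. We use the notation of Section~\ref{ss:twist}, with $n_0=i_1+c$ and $i=n-k-c$. By Lem.~\ref{lem:radius},
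\[
E_{n,k}(M)\,\ell^{(d-1)n}=|\tM(B_0)/\ell^k|.
\]
The upper bound follows at once from \eqref{eq:exact}.

For the lower bound, put $\sigma=\lceil\log_\ell k\rceil$. Let $B'$ be the sum of those $B_{\Delta,\xi}$ with $j>k-\sigma$, and let $B$ be the projection of $B_0$ to $B'$. By \eqref{eq:sandwich} we have $\ell^\tau B'\subset B$ for
\[
\tau=dm-(k-\sigma)=(d-1)k+dc+\sigma.
\]
By Lem.~\ref{lem:components} and Lem.~\ref{lem:isogeny}, the module $\tM(B)$ is killed by $\ell^{\tau+1}$ and
\[
|\tM(B)|=\bigl(\lambda_k(M)-\ell^{-(d-1)\sigma}\lambda_{k-\sigma}(M)+O(1)\bigr)\ell^{(d-1)n}.
\]
The subtracted term is bounded, because $\lambda_{k-\sigma}(M)=O(k)$ by Prop.~\ref{prop:concave}. Now $\tM(B)$ is a quotient of $\tM(B_0)$, and it is a sum of cyclic modules of length at most $\tau+1$. As $\tau+1\geq k$, it follows that
\[
|\tM(B_0)/\ell^k|\geq|\tM(B)/\ell^k|\geq\frac{k}{\tau+1}\,|\tM(B)|.\qedhere
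\]
\end{proof}

\begin{cor}\label{cor:main}
Let $G$ and $M$ be as in Thm.~\ref{thm:main}. Then:
\begin{enumerate}
\item There is a constant $C>0$ such that for all $k_0\leq k\leq n$,
\[
C^{-1}\lambda_k(M)-C\leq E_{n,k}(M)\leq C\lambda_k(M)+C.
\]
\item We have
\[
\frac{\lambda(M)}{2d(d-1)}\leq\liminf_{n\to\infty}\frac{E_{n,n}(M)}{n}\leq\limsup_{n\to\infty}\frac{E_{n,n}(M)}{n}\leq\lambda(M).
\]
\item $\rk_{\Int_\ell}M_{G_n}\leq\rho\,\ell^{dn}+(\lambda(M)+o(1))\ell^{(d-1)n}$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1) and (2) we may assume that $M=M^\flat$ and that $n$ is large. Put $k_1=\lfloor(n-n_0)/(2d)\rfloor$. The range $k\leq k_1$ is covered by Thm.~\ref{thm:main}. For $k_1\leq k\leq n$, the structure of finitely generated $\Int_\ell$-modules and Prop.~\ref{prop:concave} give
\[
E_{n,k_1}\leq E_{n,k}\leq\frac{k}{k_1}E_{n,k_1},\qquad\lambda_{k_1}\leq\lambda_k\leq\frac{k}{k_1}\lambda_{k_1}.
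\]
Since $n/k_1$ tends to $2d$, both assertions follow from Thm.~\ref{thm:main} applied to $k_1$.

For (3) we may replace $M$ by $M/M[\ell^\infty]$, so that $\mu=0$. Then we apply Thm.~\ref{thm:main} to the right-hand side of $k_1\rk_{\Int_\ell}M_{G_n}\leq|M_{G_n}/\ell^{k_1}|$.
\end{proof}

\begin{rem}\label{rem:comparison}
(1) Let $G$ be abelian and let $\ell^\mu f$ be the characteristic power series of a torsion module $M$. The invariant $l_0$ of \cite{CM} counts the prime factors of $f$ modulo $\ell$ that are of the form $g-1$ with $g\notin G_1$. By Example~\ref{exmpl:induced}, each of them contributes $1$ to $\lambda(M)$. If $f'$ lifts any other prime factor, then $E_{n,n}(\Lambda(G)/f')$ is bounded by \cite[\S3]{CM}, so this factor contributes $0$ by Cor.~\ref{cor:main}. Hence $\lambda(M)=l_0$.

(2) Let $\ell$ be odd, let $G$ be the first congruence subgroup of $\GL_2(\Int_\ell)$ and put $H=G\cap\SL_2(\Int_\ell)$. Let $\gamma$ generate the centre of $G$, let $h$ generate the diagonal subgroup of $H$, and let $a\in\Int$ be a non-square modulo $\ell$. The quotients of $\Lambda(G)$ by the left ideals generated by
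\[
(\gamma-1)^2\qquad\text{and}\qquad(\gamma-1)^2-a(h-1)^2
\]
are both free of rank $2$ over $\Lambda(H)$. The first has $\lambda=2$. The second is induced from a module with $l_0=0$ over the diagonal subgroup of $G$. So its $E_{n,n}$ is bounded and it has $\lambda=0$.
\end{rem}

\section{Growth in towers of global fields}\label{sec:arithmetic}

\noindent Except in Section~\ref{ss:number fields}, $K$ is the function field of a smooth projective curve $Y$ over a finite field of characteristic $p\neq\ell$. We fix an extension $K_\infty/K$ that is admissible in the sense of \cite{Wi}: it is an $\ell$-adic Lie extension, it contains the constant $\Int_\ell$-extension $K_{\mathrm{cyc}}$, and its set $\Sigma_0$ of ramified places is finite. We assume that $G=\Gal(K_\infty/K)$ has dimension $d\geq2$ and is uniform. The latter can always be achieved by a finite extension of $K$ inside $K_\infty$. Put $H=\Gal(K_\infty/K_{\mathrm{cyc}})$ and let $K_n$ be the fixed field of $G_n$.

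\subsection{The $\lambda$-invariant of an $L$-function}

Let $S$ be the Ore set of those $f\in\Lambda(G)$ for which $\Lambda(G)/\Lambda(G)f$ is finitely generated over $\Lambda(H)$. The group $\KTh_0(\Lambda(G),S)$ is the Grothendieck group of the $\Lambda(G)$-modules that are finitely generated over $\Lambda(H)$. These modules have $\rho=\mu=0$, and $\lambda_k$ is a homomorphism on $\KTh_0(\Lambda(G),S)$ by Lem.~\ref{lem:additive}. The group $\KTh_1(\Lambda(G)_S)$ is generated by the classes of the elements of $S$ \cite[\S4]{CFKSV}. With the sign convention of \cite{Wi}, the connecting homomorphism is given by $\partial[f]=-[\Lambda(G)/\Lambda(G)f]$.

The elements of $S$ are non-zero modulo $\ell$. For a uniform open subgroup $U$ we can therefore form the composite
\[
e_U\colon\KTh_1(\Lambda(G)_S)\to\KTh_1(D(G))\xrightarrow{\text{norm}}\KTh_1(D(U))\xrightarrow{v_U}\Int.
\]
For $\theta\in\KTh_1(\Lambda(G)_S)$ we define $\lambda_k(\theta)$ by the formula of Def.~\ref{defn:lambda}, with $e_{\ker\chi}(\theta)$ in place of $e_{\ker\chi}(N)$. It only depends on the reduction of $\theta$ modulo $\ell$. Applying Lem.~\ref{lem:multiplicity}.(2) to $\Omega(G)/\Omega(G)f$ for $f\in S$, we see that
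\begin{equation}\label{eq:boundary}
\lambda_k(\theta)=-\lambda_k(\partial\theta).
\end{equation}
We put $\lambda(\theta)=\lim\lambda_k(\theta)/k$.

Let $T$ be a finitely ramified continuous representation of $\Gal_K$ on a free $\Int_\ell$-module of finite rank, and put $W=\Hom(T,\Rat_\ell/\Int_\ell(1))$. Let $\X(T)$ be the Pontryagin dual of the group of everywhere unramified classes in $\HF^1(K_\infty,W)$. We write $\ncL(T)\in\KTh_1(\Lambda(G)_S)$ for the non-commutative $L$-function $\ncL_{K_\infty/K,\Sigma_0,\emptyset}(T)$ of \cite{Wi}. It interpolates the $L$-functions of the twists of $T$ by the representations of $G$, with the Euler factors in $\Sigma_0$ removed. We need the following form of the main conjecture.

\begin{thm}[{Witte \cite[\S4.2, \S4.5]{Wi}}]\label{thm:Witte}
The module $\X(T)$ is finitely generated over $\Lambda(H)$, and
\[
-\partial\ncL(T)=\bigl[\mathrm{R}\Gamma_c\bigl(Y-\Sigma_0,j_{K*}(\Lambda(G)^\sharp\otimes T)\bigr)\bigr]=[\X(T)]-[T(-1)_{\Gal_{K_\infty}}].
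\]
\end{thm}

Here, $j_K$ is the inclusion of the generic point, and $\Gal_K$ acts on $\Lambda(G)^\sharp=\Lambda(G)$ by inverse right multiplication. Since $d\geq2$, the invariant $\lambda_k$ vanishes on modules that are finitely generated over $\Int_\ell$. With \eqref{eq:boundary} we obtain
\begin{equation}\label{eq:analytic}
\lambda_k(\X(T))=\lambda_k(\ncL(T)).
\end{equation}

\subsection{Selmer groups and class groups}

Let $A$ be an abelian variety over $K$ with dual $\check A$. Then $\X(\mathrm{T}_\ell\check A)$ is dual to the $\ell$-primary Selmer group of $A$ over $K_\infty$ \cite[\S4.8]{Wi}. We write $\Sel_{\ell^k}(A/K_n)$ for the classical $\ell^k$-Selmer group and $\Cl(K_n)$ for the group of divisor classes of degree $0$.

\begin{lem}\label{lem:control}
For $1\leq k\leq n$ we have
\begin{align*}
|\Sel_{\ell^k}(A/K_n)|&=|\X(\mathrm{T}_\ell\check A)_{G_n}/\ell^k|+O(\ell^{(d-1)n}),\\
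|\Cl(K_n)/\ell^k|&=|\X(\Int_\ell(1))_{G_n}/\ell^k|+O(\ell^{(d-1)n}).
\end{align*}
\end{lem}
\begin{proof}
In the two cases, $W=A[\ell^\infty]$ and $W=\Rat_\ell/\Int_\ell$. Let $\Sigma\supset\Sigma_0$ be a finite non-empty set of places outside which $W$ is unramified, and let $V_n$ be the normalisation of $Y-\Sigma$ in $K_n$. For a place $y$ of $K_n$ with inertia group $I_y$, put $J_y=\HF^1(K_{n,y},A)$ in the first case and $J_y=\HF^1(I_y,W)$ in the second. The kernel of
\[
\HF^1(V_n,W[\ell^k])\to\bigoplus_{y\mid\Sigma}J_y
\]
is $\Sel_{\ell^k}(A/K_n)$ in the first case. In the second case it has length $|\Cl(K_n)/\ell^k|+k$ by class field theory. The corresponding kernel for $W$ over $K_\infty$ is dual to $\X(T)$.

The groups $\HF^a(G_n,W^{\Gal_{K_\infty}})$ are subquotients of $(\Rat_\ell/\Int_\ell)^b$ with $b$ independent of $n$. By the Kummer and inflation-restriction sequences, the map
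\[
\HF^1(V_n,W[\ell^k])\to\HF^1(V_\infty,W)^{G_n}[\ell^k]
\]
therefore has kernel and cokernel of length $O(k)$. By the snake lemma it remains to bound the kernels of the local restriction maps to $K_\infty$ on the images of $\HF^1(K_{n,y},W[\ell^k])$ in the $J_y$.

A place in $\Sigma_0$ has infinite inertia group and infinite residue extension in $K_\infty$. Its decomposition group thus has dimension at least $2$, and there are $O(\ell^{(d-2)n})$ places $y$ above it. As $\ell\neq p$, each of them contributes $O(k)$. Above a place in $\Sigma-\Sigma_0$ there are $O(\ell^{(d-1)n})$ places $y$. For these the kernel is trivial in the second case. In the first case its order is bounded by the order of the geometric component group of the N\'eron model of $A$ \cite[Prop.~I.3.8]{Mi}. The total contribution is $O(\ell^{(d-1)n})$.
\end{proof}

\begin{thm}\label{thm:function fields}
The estimates of Thm.~\ref{thm:main} and Cor.~\ref{cor:main}.(1),(2) hold with $E_{n,k}(M)$ and $\lambda_k(M)$ replaced by
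\begin{enumerate}
\item $\ell^{-(d-1)n}\log_\ell\#\Sel_{\ell^k}(A/K_n)$ and $\lambda_k(\ncL(\mathrm{T}_\ell\check A))$, or by
\item $\ell^{-(d-1)n}\log_\ell\#(\Cl(K_n)/\ell^k)$ and $\lambda_k(\ncL(\Int_\ell(1)))$.
\end{enumerate}
Moreover,
\[
\rk A(K_n)\leq\bigl(\lambda(\ncL(\mathrm{T}_\ell\check A))+o(1)\bigr)\ell^{(d-1)n}.
\]
\end{thm}
\begin{proof}
Apply Thm.~\ref{thm:main} and Cor.~\ref{cor:main} to $\X(T)$, and use \eqref{eq:analytic} and Lem.~\ref{lem:control}. For the last assertion, note that $n\rk A(K_n)\leq|\Sel_{\ell^n}(A/K_n)|$.
\end{proof}

\subsection{Congruences and a Riemann--Hurwitz formula}

The next two results are analogues of the formulas of Greenberg and Vatsal \cite{GV} and of Kida \cite{Ki}.

Let $v\notin\Sigma_0$ be a place of $K$. A Frobenius element $g_v\in G$ at $v$ is non-trivial, so it lies in $G_a-G_{a+1}$ for some $a$. Put $n_v=\ell^a$. For large $n$ there are $n_v\ell^{(d-1)n}$ places of $K_n$ above $v$. Let $\delta_v(T)$ be the algebraic multiplicity of $1$ as an eigenvalue of the Frobenius $\mathfrak{F}_v$ on $T^{I_v}/\ell$.

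\begin{prop}\label{prop:congruence}
Let $\Sigma\supset\Sigma_0$ be a finite set of places outside which $T$ is unramified. Then
\[
\lambda(\ncL(T))+\sum_{v\in\Sigma-\Sigma_0}n_v\,\delta_v(T)
\]
depends on $T$ only through the semi-simplification of $T/\ell$.
\end{prop}
\begin{proof}
For $v\in\Sigma-\Sigma_0$ let $Z_v$ be the cokernel of the injective endomorphism $1-\mathfrak{F}_v$ of $\Lambda(G)^\sharp\otimes T^{I_v}$. By Thm.~\ref{thm:Witte} and excision,
\[
\bigl[\mathrm{R}\Gamma_c(Y-\Sigma,\Lambda(G)^\sharp\otimes T)\bigr]=-\partial\ncL(T)+\sum_{v\in\Sigma-\Sigma_0}[Z_v].
\]
By \eqref{eq:mod ell}, the value of $\lambda_k$ on the left-hand side is
\[
\sum_a(-1)^a\,\blam_k\bigl(\HF^a_c(Y-\Sigma,\Omega(G)^\sharp\otimes T/\ell)\bigr),
\]
which is additive in $T/\ell$.

It remains to compute $\lambda(Z_v)$. Split $T^{I_v}/\ell$ into the generalised eigenspace of $\mathfrak{F}_v$ for the eigenvalue $1$ and its $\mathfrak{F}_v$-stable complement. After tensoring with $\Omega(G)^\sharp$, the map $1-\mathfrak{F}_v$ is invertible on the complement, because $\Omega(G)$ is local. On the generalised eigenspace it is triangular, with $\delta_v(T)$ diagonal entries $1-g_v^{\pm1}$. So $\lambda(Z_v)=n_v\delta_v(T)$ by Example~\ref{exmpl:induced}.
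\end{proof}

For instance, let $A$ and $A'$ have good reduction outside $\Sigma_0$ and assume $A[\ell]\cong A'[\ell]$. If $\rk A'(K_n)\geq\epsilon\,\ell^{(d-1)n}$ for some $\epsilon>0$ and infinitely many $n$, then $\log_\ell\#\Sel_{\ell^n}(A/K_n)$ has exact order $n\ell^{(d-1)n}$ for all large $n$.

We write $\lambda(K_\infty/K)$ for $\lambda(\X(\Int_\ell(1)))$.

\begin{cor}\label{cor:Kida}
Let $K'/K$ be cyclic of degree $\ell$. Assume that the set $\Sigma'$ of places outside $\Sigma_0$ which ramify in $K'$ is non-empty. Then
\[
\lambda(K'K_\infty/K')=\ell\,\lambda(K_\infty/K)+(\ell-1)\sum_{v\in\Sigma'}n_v.
\]
In particular, if $\ell^{e_n}$ is the exact power of $\ell$ dividing the class number of $K'K_n$, then
\[
\liminf_{n\to\infty}\frac{e_n}{n\,\ell^{(d-1)n}}\geq\frac{\ell-1}{2d(d-1)}\sum_{v\in\Sigma'}n_v>0.
\]
\end{cor}
\begin{proof}
We have $K'\not\subset K_\infty$, so $K'K_\infty/K'$ is admissible with group $G$. Put $T=\Int_\ell[\Gal(K'/K)](1)$. By Shapiro's lemma, $\X(T)$ is the module $\X(\Int_\ell(1))$ of this extension. The representations $T$ and $T'=\Int_\ell(1)^\ell$ have the same semi-simplification modulo $\ell$. For $v\in\Sigma'$ the residue field contains the $\ell$-th roots of unity, and $T^{I_v}=\Int_\ell(1)$. Hence $\delta_v(T)=1$ and $\delta_v(T')=\ell$. The formula follows from \eqref{eq:analytic} and Prop.~\ref{prop:congruence} with $\Sigma=\Sigma_0\cup\Sigma'$. The inequality then follows from Thm.~\ref{thm:function fields}.
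\end{proof}

\subsection{Number fields}\label{ss:number fields}

Let $\ell$ be odd and let $F_\infty/F$ be a Galois extension of a number field with uniform Galois group $G$ of dimension $d\geq2$ and layers $F_n$. Assume that it is unramified outside a finite set $\Sigma$ of finite places which contains those above $\ell$. Let $\Val_{n,\Sigma}$ be the ring of $\Sigma$-integers of $F_n$. For $j\geq1$ put
\[
M_j=\varprojlim_n\HF^2(\Val_{n,\Sigma},\Int_\ell(j)).
\]

\begin{cor}\label{cor:number fields}
The estimates of Thm.~\ref{thm:main} and Cor.~\ref{cor:main}.(1),(2) for $M=M_j$ remain true if $M_{G_n}$ is replaced in \eqref{eq:E} by
\begin{enumerate}
\item $\KTh_{2j-2}(\Val_{n,\Sigma})$, if $j\geq2$;
\item the class group of $\Val_{n,\Sigma}$, if $j=1$ and the decomposition groups of the places in $\Sigma$ have dimension at least $2$.
\end{enumerate}
\end{cor}
\begin{proof}
The Iwasawa cohomology complex is perfect, is compatible with base change \cite[Prop.~1.6.5]{FK}, and has no cohomology above degree $2$. So $M_j$ is finitely generated and $(M_j)_{G_n}=\HF^2(\Val_{n,\Sigma},\Int_\ell(j))$. For $j\geq2$ this group is $\KTh_{2j-2}(\Val_{n,\Sigma})\otimes\Int_\ell$ by the theorem of Rost and Voevodsky; see \cite{Lim2}. For $j=1$ it is the sum of the $\ell$-part of the class group of $\Val_{n,\Sigma}$ and a free $\Int_\ell$-module. The rank of the latter is less than the number of places of $F_n$ above $\Sigma$, which is $O(\ell^{(d-2)n})$ by assumption.
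\end{proof}

\end{document}
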